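\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}{\par\smallskip\noindent$\bullet$\ }

\begin{document}
\title{Non-Trapping and Chaotic Scattering\\ by Singular Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
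\maketitle

\begin{abstract}
We study classical scattering in $\bR^d$, $d\ge2$, by potentials with finitely many regularizable attracting singularities, of orders $\alpha_j$.

Suppose that the unbounded component of an energy shell carries no periodic orbit, as is the case at a non-trapping energy. Then the corresponding Hill's region either is $\bR^d$ and contains at most one singularity, or is the exterior of a topological ball and contains none. For $d\ne4,5$ the ball is a smooth one, and every smooth ball occurs. This determines the non-trapping degree for any number of singularities.

Above the supremum of a smooth potential, the regularized flow has positive topological entropy whenever $\sum_j\alpha_j>2$. This threshold is sharp in every dimension.
\end{abstract}

\section{Introduction}

Let a particle move in $\bR^d$ with Hamiltonian $H(p,q)=\frac12\|p\|^2+V(q)$, where $V$ vanishes at infinity. An energy $E>0$ is {\em non-trapping} if every orbit of that energy which comes from infinity also returns there. For such energies Knauf \cite{Kn1} introduced the degree $\deg(E)$ of the map sending the impact parameter to the final direction.

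Knauf and Krapf \cite{KK} computed this degree for bounded potentials and for potentials with one singularity $-Z\|q-s\|^{-\alpha}$. Here $\alpha=2n/(n+1)$, these being the exponents for which collisions can be regularized. For bounded potentials they also proved that at a non-trapping energy the boundary of Hill's region is empty or a topological sphere. This leaves open which combinations of singularities and boundary components permit non-trapping motion, and how complicated the motion has to be otherwise.

Sect.\ \ref{s:set} describes the potentials and the regularized flow. In Sect.\ \ref{s:per} we construct periodic orbits, and in Sect.\ \ref{s:class} we deduce the classification (Thm.\ \ref{t:class}): without periodic orbits, singularities and boundary components {\em together} number at most one, and a boundary component bounds a ball. Compared with \cite[Thm.\ 6.1]{KK}, any number of singularities is admitted, only periodic orbits are excluded, and there is a converse. The smooth type of the ball remains undecided for $d=4,5$.

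The variational construction of brake orbits goes back to Seifert \cite{Se}, see also \cite{GZ,Kn1}. For periodic orbits on non-compact shells without singularities see \cite{BPRV}. The idea of controlling collisions by the Morse index is due to Tanaka \cite{Ta}.

In Sects.\ \ref{s:sheaf} and \ref{s:ent} we show that for $E>\sup V$ the inequality
\[\alpha_1+\ldots+\alpha_k>2\]
forces positive topological entropy (Thm.\ \ref{t:ent}). Nothing is assumed about the positions of the singularities or the size of the smooth part of $V$. In the plane this follows from a theorem of Bolotin and Kozlov \cite{BK}, which also covers non-regularizable exponents; see \cite{KlK} for the Coulomb case. In $\bR^3$ the Coulomb case is due to Bolotin and Negrini \cite{BN}. It is conjectured in \cite[Sect.\ 3]{BK} that the planar theorem extends to $\bR^3$. We obtain the entropy assertion of that conjecture for the regularized flow, for all regularizable exponents and in all dimensions.

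The earlier proofs pass to a branched covering or use the Kustaanheimo--Stiefel transformation. In their place we propagate a sheaf along a wave front, using the theorem of Guillermou, Kashiwara and Schapira \cite{GKS}, and show how to continue it through a collision. The step from a count of orbits to entropy is the familiar one of Gromov, Yomdin and Paternain \cite{Yo,Pa}.

\section{Scattering for Potentials with Several Singularities}\label{s:set}

Let $d\ge2$, $k\ge0$, $M:=\bR^d\setminus\{s_1,\ldots,s_k\}$ and $V\in C^2(M,\bR)$. Near $s_j$ we assume
\[V(q)=-\frac{Z_j}{\|q-s_j\|^{\alpha_j}}+W_j(q),\qquad Z_j>0,\quad \alpha_j=\frac{2n_j}{n_j+1},\]
with an integer $n_j\ge1$ and $W_j$ of class $C^2$ across $s_j$. We put $m_j:=n_j+1$, and call $s_j$ {\em odd} or {\em even} according to the parity of $n_j$. At infinity we only need $V(q)\to0$ and $\LA q,\nabla V(q)\RA\to0$, which holds for the long range potentials of \cite{KK}.

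Fix $E>0$. For large $R$ the closed ball $B_R$ contains the $s_j$ and the set $\{V\ge E\}$ in its interior, and on orbits of energy $E$
\begin{equation}\label{virial}
\tfrac{d}{dt}\LA q,p\RA=2(E-V)-\LA q,\nabla V\RA>E/2\qquad(\|q\|\ge R).
\end{equation}
So orbits leaving $B_R$ escape, and $\partial B_R$ is strictly convex for the {\em Jacobi metric} $g:=2(E-V)\|dq\|^2$. Lengths refer to $g$.

Let $\cR$ be the unbounded component of Hill's region $\{V\le E\}\cup\{s_1,\ldots,s_k\}$, and set
\[Y:=\partial\cR,\qquad K:=\overline{\bR^d\setminus\cR}.\]
Singularities outside $\cR$ can be smoothed without affecting the motion in $\cR$. So {\em we assume that all $s_j$ lie in $\cR$}.

Rest points count as periodic orbits. If there is no rest point of energy $E$ over $\cR$, we call $E$ {\em regular}. Then $Y=\cR\cap V^{-1}(E)$ is a closed hypersurface, possibly empty.

For homogeneous potentials the regularization is treated in \cite{MG,Kn3}. We need the following explicit form. Near a singularity, placed at $0$, drop the index $j$ and put $\rho:=m\sqrt{2Z}\,\|q\|^{1/m}$, $\hat q:=q/\|q\|$. With the round metric $g_S$ of $S:=S^{d-1}$,
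\begin{equation}\label{cone}
g=f^2\big(d\rho^2+(\rho/m)^2g_S\big),\qquad f^2=1+\|q\|^\alpha(E-W(q))/Z.
\end{equation}
For $\theta\in S$, $b\perp\theta$ and $z\in\bR$ let
\begin{equation}\label{chart}
w:=-z+i\|b\|,\qquad q:=\big(m\sqrt{2Z}\big)^{-m}\Big(\mathrm{Re}(w^m)\,\theta+\mathrm{Im}(w^m)\frac b{\|b\|}\Big),
\end{equation}
and let $p$ be the momentum of energy $E$ in the direction of $\partial_zq$.

\begin{lemma}\label{l:reg}
For $w\ne0$, $(\theta,b,z)$ are coordinates on the energy shell near the singularity, and
\begin{equation}\label{contact}
\lambda:=\LA p,dq\RA=f\,\big(dz+\tfrac1m\LA b,d\theta\RA\big).
\end{equation}
This contact form extends over the sphere $C:=\{z=0,\ b=0\}$, with the smoothness of $W$. On $C$ its Reeb field equals $\partial_z$.
\end{lemma}

\begin{proof}
Unrolling a plane section of the cone $d\rho^2+(\rho/m)^2g_S$ shows that the curves $z\mapsto q$ are its unit speed geodesics, and that each point with a direction is obtained exactly once. Here $\rho=|w|$. For $b\neq0$ put $e:=b/\|b\|$ and $\varphi:=m\arg w$. Then $\hat q=\theta\cos\varphi+e\sin\varphi$, and the unit covector of the geodesic is
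\begin{equation}\label{covector}
\frac z\rho\,d\rho+\frac{\|b\|}m\LA\partial_\varphi\hat q,d\hat q\RA .
\end{equation}
Inserting $\LA\partial_\varphi\hat q,d\hat q\RA=d\varphi+\LA e,d\theta\RA$ and
\[\rho\,d\rho=z\,dz+\|b\|\,d\|b\|,\qquad \rho^2d\varphi=m(\|b\|\,dz-z\,d\|b\|)\]
gives (\ref{contact}). Since $q$ is a polynomial in $(\theta,b,z)$, our bijection is smooth, and by (\ref{contact}) it is a local diffeomorphism. Finally $\|q\|^\alpha$ is a multiple of $(z^2+\|b\|^2)^n$. So $f$ extends, with $f=1$ and $df=0$ on $C$.
\end{proof}

Adding the spheres $C_j$ to the energy shell over $\cR$, we obtain a connected space $\Sigma$ with a proper projection $\pi:\Sigma\to\cR$. The regularized orbits are those of a $C^1$ vector field $\cX$, which is the Reeb field near the $C_j$ and a positive multiple of the Hamiltonian field elsewhere. By (\ref{chart}) collision orbits are reflected at odd singularities and pass through even ones, as in \cite{KK}.

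Time reversal extends by $(\theta,b,z)\mapsto((-1)^m\theta,-(-1)^mb,-z)$. For regular $E$ its fixed point set is
\[\Fix=\pi^{-1}(Y)\cup\bigcup_{n_j\ \mathrm{odd}}C_j .\]
The field $\cX$ is nowhere tangent to $\Fix$, and an orbit meeting $\Fix$ at two different times is periodic.

An orbit is {\em trapped} if it escapes in exactly one time direction, and $E$ is {\em non-trapping} if there is no such orbit. The next fact is \cite[Prop.\ 1]{Kn1} in our setting.

\begin{lemma}\label{l:nt}
$E$ is non-trapping if and only if $\Sigma$ contains no bounded orbit.
\end{lemma}

\begin{proof}
The limit set of a trapped orbit consists of bounded orbits. Conversely, suppose that the compact set of bounded orbits is non-empty. As $\Sigma$ is connected, one of its points is a limit of points $x_i$ on unbounded orbits. By reversibility we may assume that these escape in the past. Follow $x_i$ backwards until it reaches $\partial B_{R+1}$. The times needed tend to infinity. So an accumulation point of the points reached is bounded in the future, and by (\ref{virial}) it escapes in the past.
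\end{proof}

\section{Existence of Periodic Orbits}\label{s:per}

Let $E$ be regular, and let $X$ be the compact connected manifold obtained from $\cR\cap B_R$ by removing small open balls around the $s_j$. We write $\partial X=N\,\dot\cup\,N'$. Here $N$ consists of $Y$ and the spheres around the odd singularities, and $N'$ of $\partial B_R$ and the spheres around the even ones.

\begin{prop}\label{p:per}
For $d\ge3$, $\Sigma$ contains a periodic orbit in each of the following cases:
\begin{enumerate}
\item $N\ne\emptyset$, and the pair $(X,N)$ is not $(d-1)$-connected;
\item $N\ne\emptyset$, no singularity is even, and $N\hookrightarrow X$ is not a homotopy equivalence;
\item $N=\emptyset$ and $k\ge2$.
\end{enumerate}
\end{prop}

We use Morse theory in the following standard form. On a compact Riemannian manifold with strictly convex boundary, consider either the closed curves or the paths with both ends on a closed submanifold of the interior. Suppose that a compact $i$-dimensional family of curves of speed $\le L$ cannot be deformed into curves of length $<c$, keeping constant curves fixed. Then there is a critical geodesic with length in $[c,L]$ and Morse index $\le i$. This follows by passing to broken geodesics and approximating the energy by a Morse function, as in \cite[\S\S16, 22]{Mi1}.

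\begin{proof}
$\bullet$ We first reduce to smooth $V$ with $W_j=E$ near $s_j$. Approximate $V$ and the $W_j$ in $C^2$ by smooth functions, and multiply $W_j-E$ by a cutoff $\chi(\nu\rho)$ that vanishes near $\rho=0$ and equals $1$ for $\rho\ge1/\nu$. Since $f^2-1$ contains the factor $\rho^{2n}$, the resulting functions $f_\nu$ converge to $f$ in $C^1$ in the chart (\ref{chart}). Hence the vector fields of these potentials $V_\nu$ converge uniformly over $B_R$. Their pairs $(X,N)$ are identified with the given one by diffeomorphisms $C^1$-close to the identity.

For each $V_\nu$ we shall find a closed orbit, or an orbit segment from $\Fix$ to $\Fix$, of length bounded independently of $\nu$. Their durations are bounded above, because by compactness segments of unit duration have length bounded away from zero. They are bounded below, because $\cX$ has no zero and is nowhere tangent to $\Fix$. A subsequence thus converges to an orbit of the same kind for $V$. From now on $V=V_\nu$.

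\step We replace $g$ by a non-degenerate metric. Let $\rho$ denote the distance from $Y\cup\{s_1,\ldots,s_k\}$, and fix a small $\varepsilon>0$. On $\{\rho\le\varepsilon\}$ around $s_j$ the metric is (\ref{cone}) with $f=1$. On $\{\rho\le\varepsilon\}$ along $Y$ it has the form $d\rho^2+g_\rho$, the $\rho$-lines being the orbits that start at rest on $Y$ \cite{Se,GZ}. Thus in the {\em reflecting} regions, those at $Y$ and at the odd singularities, the $\rho$-lines are the orbits starting on $\Fix$.

For $\delta\ll\varepsilon$ let $X_\delta:=(\cR\cap B_R)\setminus\{\rho<\delta/4\}$. We change $g$ only for $\rho<\delta$. In the reflecting regions we keep the form $d\rho^2+g_\rho$, arrange $\partial_\rho g_\rho<0$ at $\rho=\delta/4$, and set $N_\delta:=\{\rho=\delta/2\}$. At an even singularity we take $d\rho^2+h(\rho)^2g_S$, where
\[h=\rho/m\ \mbox{ on }[\delta,\varepsilon],\qquad 0<h'\le1/m\ \mbox{ on }(\delta/2,\delta],\qquad h'<0\ \mbox{ on }[\delta/4,\delta/2).\]
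Then $\partial X_\delta$ is strictly convex.

\step Near an even singularity a geodesic projects to a great circle of $S$. If $\varphi$ is the angle along that circle, then $J:=h^2\dot\varphi\ge0$ is constant, $\dot\rho^2=1-J^2/h^2$ and $\ddot\rho=J^2h'/h^3$. The rotations fixing the initial point give conjugate points of multiplicity $\ge d-2$ at the angles $\pi,2\pi,\ldots$. Hence
\begin{equation}\label{index}
\mbox{an arc of angle $>l\pi$ has Morse index $\ge l(d-2)$.}
\end{equation}
A {\em passage} is an arc in such a region that has both ends on $\{\rho=\varepsilon\}$ and enters $\{\rho<\delta\}$. It turns back at some $\rho_0\in(\delta/2,\delta)$, where $J=h(\rho_0)<\delta/m$. Since $h'\le1/m$, its angle satisfies
\begin{equation}\label{angle}
\Theta=2\int_{\rho_0}^\varepsilon\frac{J\,d\rho}{h\sqrt{h^2-J^2}}
\ge2m\int_J^{\varepsilon/m}\frac{J\,dh}{h\sqrt{h^2-J^2}}\ge2m\arccos\frac\delta\varepsilon .
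\end{equation}
The right side tends to $m\pi\ge3\pi$ as $\delta\to0$.

\step In cases 1 and 2 there is a map $(D^{i+1},S^i)\to(X,N)$ that cannot be compressed into $N$, with $i\le d-2$ in case 1. Restricted to parallel chords of the disc, it is an $i$-dimensional family of paths. Sliding along the $\rho$-lines turns it into a family for $(X_\delta,N_\delta)$, with lengths bounded by some $L$ independent of $\nu$ and of small $\delta$. Very short paths can be compressed into $N_\delta$. So there is a non-constant geodesic of length $\le L$ and index $\le i$, orthogonal to $N_\delta$ at both ends.

It has no passage. In case 2 this is trivial. In case 1 a passage would have index $\ge2(d-2)>i$, by (\ref{index}) and (\ref{angle}). The geodesic starts along a $\rho$-line, necessarily with $\rho$ increasing, and follows it up to $\rho=\varepsilon$. Until its first return to $\{\rho\le\delta\}$ it therefore lies on an orbit starting on $\Fix$, and that return occurs in a reflecting region. As $\delta\to0$ we obtain a non-constant segment from $\Fix$ to $\Fix$ of length $\le L$.

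\step In case 3 choose, for $j=1,2$, an $S^{d-2}$-family of loops in $X$ sweeping out a sphere around $s_j$ only, all with one base point. Concatenation gives a family parametrized by $P:=S^{d-2}\times S^{d-2}$, of speed $\le L$, say. Pull back a generator of $H^{d-1}(\bR^d\setminus\{s_j\})$ to $P\times S^1$ and integrate over $S^1$. The resulting class $\tau_j\in H^{d-2}(P)$ is a homotopy invariant of the family. It is a generator of the $j$th factor, so $\tau_1\cup\tau_2\ne0$.

Suppose the family were deformed into loops of length $<c$. Let $O_j\subset P$ be the open set where the initial point lies outside the region $\{\rho\le\varepsilon\}$ of $s_j$. If $c$ is small, independently of small $\delta$, the loops over $O_j$ contract linearly in $\bR^d\setminus\{s_j\}$. Then $\tau_j|_{O_j}=0$, and $O_1\cup O_2=P$ contradicts $\tau_1\cup\tau_2\ne0$. So there is a closed geodesic with length in $[c,L]$ and index $\le2(d-2)$.

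If it stayed in $\{\rho\le\varepsilon\}$, the equation for $\ddot\rho$ would force $\rho\equiv\delta/2$. Its angle would be at least $c/h(\delta/2)>3\pi$, contrary to (\ref{index}). Hence it consists of orbit segments and at most $L/\varepsilon$ passages. By (\ref{index}) each passage has $\Theta\le3\pi$. By (\ref{angle}) it then has $m=3$, and $\Theta\to3\pi$ as $\delta\to0$.

The true orbit with the same entry data turns in the same plane by the angle $2m\arccos(mJ/\varepsilon)\to3\pi$, and it leaves with the same radial and angular momenta. So the two exit points in $\Sigma$ differ by $o(1)$. As $\delta\to0$ we obtain a closed regularized orbit of length $\le L$.
\end{proof}

\section{The Classification of Non-Trapping Energies}\label{s:class}

\begin{theorem}\label{t:class}
Let $d\ge2$, and suppose that $\Sigma$ contains no periodic orbit, which is the case if $E$ is non-trapping. Then one of the following holds:
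\begin{enumerate}
\item[(a)] $\cR=\bR^d$ and $k=0$;
\item[(b)] $\cR=\bR^d$ and $k=1$;
\item[(c)] $k=0$, and $K$ is homeomorphic to the closed $d$-ball. For $d\ne4,5$ it is diffeomorphic to that ball, and for $d\ne5$ its boundary is diffeomorphic to $S^{d-1}$.
\end{enumerate}
Conversely, non-trapping energies occur in case (a), in case (b) for every $n_1$, and in case (c) for every smoothly embedded closed ball $K\subset\bR^d$.
\end{theorem}

\begin{proof}
As there is no rest point, $E$ is regular.

\step Let $d\ge3$. If $N=\emptyset$, then $Y=\emptyset$, and $k\le1$ by Prop.\ \ref{p:per}.3. Otherwise Prop.\ \ref{p:per}.1 and Lefschetz duality give
\[H_1(X,N)=0,\qquad H^1(X,N')\cong H_{d-1}(X,N)=0.\]
So both $N$ and $N'$ are connected. Thus no singularity is even, and either (b) holds, or $k=0$ and $N=Y$.

In the last case $Y\hookrightarrow X$ is a homotopy equivalence by Prop.\ \ref{p:per}.2. Duality with coefficients in $\mathbb Z[\pi_1X]$ shows that the universal cover of $X$ has no homology relative to the preimage of $\partial B_R$. In particular that preimage is connected. Since $\partial B_R$ is simply connected, so is $X$, and by Whitehead's theorem $X$ is an $h$-cobordism between $Y$ and $\partial B_R$.

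For $d\ge6$, $X$ is a smooth product \cite{Mi2}, so $K$ is diffeomorphic to $K\cup X=B_R$. For $d=3$, $Y$ is a $2$-sphere and $K$ is a smooth ball by Alexander's theorem. For $d=4$ the homotopy sphere $Y$ is diffeomorphic to $S^3$ by Perelman's theorem, and for $d=5$ it is homeomorphic to $S^4$ by Freedman's. In both cases $K$ is a topological ball by Brown's Schoenflies theorem.

\step Let $d=2$, and let $Y$ have $y$ components. As in \cite{BK} we pass to a component $\tilde X$ of the branched covering of $\cR\cap B_R\subset\mathbb C$ given by $w_j^{m_j}=q-s_j$, $j=1,\ldots,k$. At a branch point $g$ lifts to a constant multiple of $f^2|dw_j|^2$, and geodesics project to regularized orbits. If there are $D$ sheets, then
\begin{equation}\label{euler}
\chi(\tilde X)=D\big(1-y-\tfrac12\textstyle\sum_j\alpha_j\big).
\end{equation}
If $y=0$ and $k\ge2$, then $\chi(\tilde X)\le0$, and a shortest non-contractible loop would be a closed geodesic. So $y=0$ implies (a) or (b).

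If $y>0$, we apply to $\tilde X$ the proof of Prop.\ \ref{p:per}.2, which used neither the index nor $d\ge3$. It shows that $\tilde X$ is homotopy equivalent to the preimage of $Y$. Thus $\chi(\tilde X)=0$, so $y=1$, $k=0$, and $K$ is a disc.

\step For the converse take $V=0$ in (a). In (b) take $V=-\|q\|^{-\alpha}$. Then $\LA q,p\RA$ is continuous at collisions and has derivative $2E+(2-\alpha)\|q\|^{-\alpha}>2E$.

In (c) the disc theorem gives a diffeomorphism $\Psi$ of $\bR^d$ with $\Psi(K)=B_1$, equal to the identity outside some ball $B_R$, $R>1$. Put $G:=\|\Psi\|^2-1$ and $V:=E-u(G)$. Here $u$ is smooth and non-decreasing, with $u(t)=a(e^{ct}-1)$ for $t\le R^2-1$ and $u(t)=E$ for large $t$. The constant $c$ is chosen large, and then $a>0$ small. Hill's region is $\{G\ge0\}$, and on orbits of energy $E$
\[\ddot G=D^2G(p,p)+u'(G)\|\nabla G\|^2,\qquad\|p\|^2=2u(G).\]
On $\cR\cap B_R$ we have $\nabla G\ne0$ and $u'=c(u+a)$. So for large $c$ the function $\ddot G$ has a positive lower bound there. Outside $B_R$ we have $\ddot G\ge4u(R^2-1)>0$. Hence no orbit is bounded.
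\end{proof}

In case (c) we may change $V$ in the interior of $K$ at will. So the theorem reduces every non-trapping energy to one of the situations computed in \cite[Thms.\ 3.1 and 4.3]{KK}.

\begin{corollary}
Let $V$ satisfy the long range condition of \cite{KK} and have any finite number of regularizable singularities. At a non-trapping energy $\deg(E)=0$ in case (a) and $\deg(E)=1$ in case (c). In case (b), $\deg(E)=-n_1$ for even $d$, and $\deg(E)=\frac12(1-(-1)^{n_1})$ for odd $d$. No other case arises.
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item For $d\ne4,5$ the necessary and the sufficient conditions of Thm.\ \ref{t:class} agree. For $d=4$ they agree if the smooth Schoenflies conjecture holds.
\item For $d=5$ we cannot exclude that $Y$ is an exotic sphere. (Exotic $4$-spheres have recently been announced, see the account in \cite{Ve}.) If $V$ is smooth and $E$ is non-trapping, no orbit comes to rest twice. The flow then carries $\pi^{-1}(Y)$ to an embedded exact Lagrangian copy of $Y$ in $T^*\partial B_R$. An exotic example would therefore disprove the nearby Lagrangian conjecture for $S^4$; see \cite{AG} for what is known about Lagrangian homotopy spheres.
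\end{enumerate}
\end{remarks}

\section{Sheaves Along a Wave Front}\label{s:sheaf}

In this section $d\ge3$. The homology of the loop space of $M$ is the free algebra on generators $x_1,\ldots,x_k$, one for each singularity. We shall see that regularization has the effect of imposing the relations $x_j^{m_j}=0$.

By a {\em sheaf} we mean an object of the locally bounded derived category of sheaves of real vector spaces. It is a {\em local system} if its cohomology is locally constant. We write $\MS(F)$ for the microsupport without the zero section. For $U=\{t>u(q)\}\subset Q\times\bR$, the set $\MS(\bR_U)$ consists of the positive multiples of $du-dt$ along $\partial U$.

The {\em movie} of a Legendrian isotopy $\Lambda_t\subset S^*Q$, $t\in I$, is the conic Lagrangian manifold in $T^*(Q\times I)$ formed by the positive multiples of $(p,\tau)=(p,-\LA p,\partial_tq\RA)$, for $(p,q)\in\Lambda_t$. Its projection to $Q\times I$ is the {\em front}. We use the following facts.
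\begin{enumerate}
\item[(F1)] \cite[Prop.\ 3.12]{GKS}. Let the $\Lambda_t$ be compact and $I$ an open interval. Restriction to $Q\times\{t\}$ is an equivalence from the sheaves with $\MS$ in the movie to the sheaves with $\MS$ in $\Lambda_t$. So such sheaves and their morphisms extend uniquely from any subinterval to $I$.
\item[(F2)] \cite[5.4.13, 5.4.17]{KS}. Let $L$ be a closed manifold and $\gamma$ a smooth map, defined near $L\times[0,1]$, with $\xi(\partial_\sigma\gamma)<0$ for all $\xi\in\MS(F)$ along $\gamma$, where $\sigma\in[0,1]$. Then restriction $H^*(L\times[0,1];\gamma^{-1}F)\to H^*(L\times\{0\};\gamma^{-1}F)$ is bijective.
\item[(F3)] \cite[5.4.5, 2.7.8]{KS}. Pull-back is an equivalence from the sheaves on $Q$ to the sheaves on $Q\times\bR$ whose microsupport annihilates the $\bR$-direction.
\item[(F4)] \cite[Sect.\ 7.5]{KS}. If $\MS(F)$ lies in a connected conic Lagrangian manifold and $F$ is {\em simple} at one of its points, then it is simple at all of them. Where that manifold equals $\MS(\bR_U)$, with $U$ as above, simple means that locally $F$ is the cone of a morphism from a shift $\bR_U[r]$ to a local system.
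\end{enumerate}
Sheaves given on two open sets and isomorphic on the intersection can be glued, and so can morphisms.

\medskip
Fix $l\in\mathbb N$. Let $\bA$ be the quotient of the free algebra $\bR\LA x_1,\ldots,x_k\RA$ by the $x_j^{m_j}$ and by all words of length $>l$, graded by $\deg x_j=2-d$. Its dimension $a_l$ is the number of words of length $\le l$ that contain no block $x_j^{m_j}$.

Choose a volume form on $S$, with total integral $1$ but allowed to vanish, whose support avoids the directions of the $s_i-s_j$, $i\ne j$. Call it $\omega$, and let $\omega_j$ be its pull-back to $M$ under $q\mapsto(q-s_j)/\|q-s_j\|$. Products of the $\omega_j$ vanish for reasons of degree. So, with the usual sign rule,
\[\cL:=\big(\Omega^*_M\otimes\bA,\ d+\textstyle\sum_j\omega_jx_j\big)\]
is a complex of sheaves; it is a flat connection in the sense of Chen \cite{Ch}. Filtering by word length shows that $\cL$ is a local system. The component of form degree zero identifies its stalk cohomology with $\bA$.

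Now fix $j$, and put $m:=m_j$ and $A:=\bR[x]/(x^m)$. This algebra acts on $\bA$ by left multiplication with $x=x_j$. A finite-dimensional differential graded $A$-module $(P,\partial)$ defines the local system
\[\Loc(P):=(\Omega^*_S\otimes P,\ d+\partial+\omega x)\]
on $S$, with stalk cohomology $H^*(P)$. Near $s_j$, $\cL$ is the pull-back of $\Loc(\bA)$. We call a morphism from a local system on $S$ to $\Loc(\bA)$ {\em $A$-linear} if, up to an isomorphism of its source, it is $\Loc(\mu)$ for a morphism $\mu:P\to\bA$ of such modules. Pull-backs of local systems to products with an interval keep their names.

\begin{lemma}\label{l:trans}
Let $F$ be a sheaf on $M\times I$ with $\MS(F)\subset\{\tau\le-c\|p\|\}$, for some Riemannian metric and $c>0$. For a morphism $\eta:F\to\cL$, let $\im(q,t)\subset\bA$ be the image of the stalk cohomology at $(q,t)$. Let $t,t+T\in I$.
\begin{enumerate}
\item If a path $[0,1]\to M$ of speed $<cT$ joins $q$ to $q'$, then $\im(q,t)\subset\im(q',t+T)$.
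\item If $\gamma:S^{d-2}\times[0,1]\to M$ is a family of such paths with $\int\gamma^*\omega_i=\pm\delta_{ij}$, then $x_j\,\im(q,t)\subset\im(q',t+T)$.
\end{enumerate}
The same holds with $(S,\Loc(A))$ in place of $(M,\cL)$.
\end{lemma}

\begin{proof}
Let $L$ be a point in 1) and $S^{d-2}$ in 2). The map $(e,\sigma)\mapsto(\gamma(e,\sigma),t+\sigma T)$ satisfies the hypothesis of (F2). So a stalk class at $(q,t)$, with image $u\in\bA$, extends from $L\times\{0\}$ to $L\times[0,1]$. Its image under $\eta$ is the unique extension of $u$ for $\cL$. In 1) this is $u$. In 2) it is represented by
\[u-\textstyle\sum_i\zeta_i\,x_iu,\qquad\mbox{where } d\zeta_i=\gamma^*\omega_i,\quad \zeta_i|_{\sigma=0}=0.\]
This form is closed, because $\gamma^*\omega_i\wedge\zeta_{i'}$ has degree $2d-3>d-1$. At $\sigma=1$ its two components in $H^*(L)\otimes\bA$ are $u$ and $\pm x_ju$. On the other hand its class lies in $H^*(L)\otimes\im(q',t+T)$.
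\end{proof}

A collision will be modelled by the following conic Lagrangian manifold $\Lambda_0\subset T^*(S\times\bR)$, with coordinate $\kappa$ on $\bR$. Fix $\theta_0\in S$ and put $\theta_1:=(-1)^m\theta_0$. For
\[\kappa=-\cos(\varphi/m),\qquad0<\varphi<m\pi,\]
$\Lambda_0$ is the movie, with time $\varphi$, of the unit speed geodesics of $S$ issuing from $\theta_0$. Near $\kappa=-1$ and $\kappa=1$ it closes up smoothly, with the fronts
\begin{equation}\label{caps}
\kappa=-\cos\big(\dist(\theta,\theta_0)/m\big)\quad\mbox{and}\quad\kappa=\cos\big(\dist(\theta,\theta_1)/m\big).
\end{equation}
It has no points with $|\kappa|>1$.

\begin{lemma}\label{l:coll}
Let $|\kappa_0|<1$, let $F$ be a sheaf on $S\times(-\infty,\kappa_0)$ with $\MS(F)\subset\Lambda_0$, simple along $\Lambda_0$, and let $\eta:F\to\Loc(\bA)$ be $A$-linear for $\kappa<-1$. Then $(F,\eta)$ extends to $S\times\bR$, with $\MS(F)\subset\Lambda_0$, so that $\eta$ is $A$-linear for $\kappa>1$.
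\end{lemma}

\begin{proof}
Choose $\kappa_1\in(-1,\kappa_0)$ close to $-1$. Let $U\subset\{\kappa<\kappa_1\}$ be the contractible open set above the first cap in (\ref{caps}). By (F1), sheaves with $\MS\subset\Lambda_0$ and their morphisms extend uniquely from $\{\kappa<\kappa_1\}$ to $\{\kappa<\kappa'\}$, for every $\kappa'\in(\kappa_1,1]$.

\step We first construct a model. The element $1\in A$ defines a morphism $\bR_U\to\Loc(A)$. Extend it to $\psi:\cK\to\Loc(A)$ on $\{\kappa<1\}$. We claim that $\psi$ is an isomorphism at a point with $\dist(\theta,\theta_0)=\pi/2$ and $\varphi=m\pi-\pi/4$.

Below that point the line $\{\theta\}\times\bR$ crosses the front $m$ times, at the smooth points $\varphi=\pi/2+a\pi$, $0\le a<m$. By (F4) the stalk cohomology of $\cK$ there has dimension $\le m=\dim A$. Now apply Lemma \ref{l:trans}, with $c=1$, to the family of meridians between $\pm\theta_0$. By induction the image of $\psi$ at $(-1)^a\theta_0$ contains $1,x,\ldots,x^a$ for $\varphi>a\pi$. Taking $a=m-1$ and adding a quarter circle, we see that $\psi$ is onto at our point. This proves the claim.

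On $\{m\pi-\pi/2<\varphi<m\pi\}$ the front is the second cap in (\ref{caps}), without its top $(\theta_1,1)$. The cone of $\psi$ vanishes on the connected region above the cap. By (F2) it is locally constant on the closed region $Z$ below the cap. As $Z$ is contractible, the cone is a constant sheaf on $Z$, extended by zero. The set $Z\cup\{(\theta_1,1)\}$ is contractible too. So this constant sheaf, and the morphism from $\Loc(A)$ to it, extend over the top, and by zero beyond. Taking the shifted cone extends $\psi:\cK\to\Loc(A)$ to $S\times\bR$. We have $\MS(\cK)\subset\Lambda_0$, and $\psi$ is an isomorphism for $\kappa>1$.

\step Now let $\eta=\Loc(\mu)$ for $\kappa<-1$, with $\mu:P\to\bA$. On $\{\kappa<\kappa_1\}$, (F2) identifies the direct image of $F$ on $S$ with $\Loc(P)$, and shows that the adjoint morphism $\Loc(P)\to F$ is an isomorphism outside $U$. On $U$ its cone is constant, and of rank one because $F$ is simple. So $F$ is the cone of a morphism $\bR_U[r]\to\Loc(P)$, given by a cycle $\beta\in P$. Since $\Loc(\mu)$ factors through $F$ and $\bA$ has zero differential, $\mu(\beta)=0$.

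Let $P':=P\oplus Ae$, with $\partial e=\beta$, be the cone of the module map $A[r]\to P$, $1\mapsto\beta$. Let $F'$ be the cone of
\[\cK[r]\stackrel{\psi}{\longrightarrow}\Loc(A)[r]\longrightarrow\Loc(P)\]
on $S\times\bR$. Then $F'\cong F$ for $\kappa<\kappa_1$, and $\psi$ induces a morphism $F'\to\Loc(P')$ that is an isomorphism for $\kappa>1$.

We can extend $\mu$ to a morphism $\mu':P'\to\bA$ with an arbitrary value $\mu'(e)\in\bA^{-r-1}$. On $\{\kappa<\kappa_1\}$ two morphisms $F\to\Loc(\bA)$ extending $\Loc(\mu)$ differ by an element of
\[\mathrm{Hom}(\bR_U[r+1],\Loc(\bA))=\bA^{-r-1},\]
and a change of $\mu'(e)$ changes the composite $\eta':F'\to\Loc(P')\to\Loc(\bA)$ by the same element. So we can choose $\mu'$ with $\eta'=\eta$ for $\kappa<\kappa_1$. By uniqueness $(F',\eta')\cong(F,\eta)$ for $\kappa<\kappa_0$.
\end{proof}

\section{A Topological Criterion for Positive Entropy}\label{s:ent}

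From now on $V$ and the $W_j$ are $C^\infty$, and $E>\sup V$. Then $\lambda$ is a smooth contact form on all of $\Sigma$. Its Reeb flow $\Phi^t$ is the regularized flow, parametrized by length. We identify $\Sigma\setminus\bigcup_jC_j$ with $S^*M$, and fix a closed ball $B\subset M\cap B_R$.

\begin{theorem}\label{t:count}
For $d\ge3$ there is $T_0>0$ with the following property. For almost every $q_0\in B$, almost every $q_1\in B$ and all $l$, at least $a_l$ collision-free orbit segments of length $<(l+2)T_0$ lead from $q_0$ to $q_1$.
\end{theorem}

\begin{proof}
$\bullet$ We first choose the points. Consider the Legendrian spheres $\Lambda_t:=\Phi^t(\pi^{-1}(q_0))$. By parametric transversality, for almost every $q_0$ the map $(v,t)\mapsto\Phi^t(v)$ on $\pi^{-1}(q_0)\times(0,\infty)$ is transversal to the $C_j$. These have codimension $d$, so the collisions $(v,t)$ are isolated.

A transversal collision depends smoothly on $q_0$. Since $C_j$ is Legendrian, the differential of its time is minus its initial momentum. So two different collisions are simultaneous only for $q_0$ in a countable union of hypersurfaces, which we avoid. In the same way, almost every $q_1\neq q_0$ is a regular value of $(v,t)\mapsto\pi\Phi^t(v)$ whose preimages have distinct times, and lies on none of the countably many collision orbits from $q_0$.

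Choose $T_0$, uniformly for $q_0,q_1\in B$, so large that the following exist with speed $<T_0/2$: a path from $q_0$ to $q_1$, and for each $j$ an $S^{d-2}$-family of loops at $q_0$ that sweeps out a sphere around $s_j$ only. Fix $l$ and put $T:=(l+2)T_0$. There are finitely many collisions up to time $T$.

\step Next we straighten the front at each of these collisions. Shift its time to $0$, and let it occur at $(\theta_0,0,0)\in C_j$. Take coordinates $y$ on $S$ centred at $\theta_0$, and dual coordinates $\xi$ with $\LA b,d\theta\RA/m=\LA\xi,dy\RA$. By transversality $\xi$ is a local coordinate on $\Lambda_t$. So by (\ref{contact}) $\Lambda_t$ is locally given by
\[y=\partial_\xi h,\qquad z=h-\LA\xi,\partial_\xi h\RA,\qquad h(\xi,t)=t+O(\|\xi\|^2+t^2).\]
Using a cutoff at a small scale $\sigma$, replace $h$ by $t$ near $(\xi,t)=0$. This changes $h$ by $O(\sigma)$ in $C^1$. We get a new Legendrian isotopy, again called $\Lambda_t$, which has the same collisions and is unchanged over $B$. Its normal velocity is $\lambda(\partial_t)=f\,\partial_th\ge1/2$. So its movie lies in $\{\tau\le-\|p\|/2\}$, for the norm of the Jacobi metric.

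For small $|t|$, the whole part of $\Lambda_t$ over a small ball $\{\rho<2\rho_1\}$ around $s_j$ is now $\{\theta=\theta_0,\ z=t\}$. There $t=-\rho\cos(\varphi/m)$ and $\|b\|=\rho\sin(\varphi/m)$. By (\ref{covector}) the movie consists of the positive multiples of
\[\frac t\rho\,d\rho+\frac{\|b\|}m\LA\partial_\varphi\hat q,d\hat q\RA-dt
=\frac{\|b\|}m\big(\LA\partial_\varphi\hat q,d\hat q\RA-d\varphi\big).\]
Thus it is the pull-back of $\Lambda_0$ under $(q,t)\mapsto(\hat q,\kappa)$, where $\kappa:=t/\rho$.

\step We construct a sheaf $F$ on $M\times(0,T)$, with microsupport in the movie and simple along it, and a morphism $\eta:F\to\cL$. We require that at all times other than collision times, and for every $j$, the restriction of $\eta$ to small spheres around $s_j$ be linear over $\bR[x_j]/(x_j^{m_j})$.

For small $t$ take $F=\bR_{\{\dist(q_0,q)<t\}}$, with $\eta$ given by $1\in\bA$. Near the $s_j$ this sheaf is zero. On an interval without collisions, (F1) extends $(F,\eta)$. The requirement persists, because $F$ is a local system near the $s_j$.

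It remains to pass a collision at $s_j$, whose time we again shift to $0$. Let $\varepsilon\ll\rho_1$. Take a compactly supported contact Hamiltonian on $\Sigma$ that generates $\Lambda_t$, and multiply it by a function of $\rho$ equal to $0$ for $\rho\le\varepsilon/2$ and to $1$ for $\rho\ge\varepsilon$. Starting from $\Lambda_{-\varepsilon}$, this gives an isotopy $\Lambda'_t\subset S^*M$, $|t|<2\varepsilon$. Since $\rho\ge|t|$ on $\Lambda_t$, the two isotopies agree for $t\le-\varepsilon$. Points affected by the cutoff stay at $\rho=O(\varepsilon)$, so they also agree outside the ball $\{\rho\le\rho_1\}$.

Extend $(F,\eta)$ from $\{t<-\varepsilon\}$ along $\Lambda'_t$ by (F1), and retain it on
\[O:=\{t<-\varepsilon\}\cup\{\rho>\rho_1,\ t<\varepsilon\},\]
where $\{\rho>\rho_1\}$ stands for the complement of that ball. Put $O':=\{0<\rho<2\rho_1,\ |t|<2\varepsilon\}$. On $O\cap O'$ the map $(\hat q,\kappa)$ is a trivial fibration by open intervals over $S\times(-\infty,\varepsilon/\rho_1)$. By (F3), $(F,\eta)$ is a pull-back there. The region $\kappa<-1$ corresponds to small spheres before the collision, so Lemma \ref{l:coll} applies.

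Pull back the extension it provides to $O'$, and glue. This defines $(F,\eta)$ for all $t<\varepsilon$. The sheaf is simple by (F4). The requirement holds again, because $\kappa>1$ corresponds to small spheres after the collision.

\step For small $t$ we have $1\in\im(q_0,t)$. Apply Lemma \ref{l:trans} with $c=1/2$, first $l$ times to the families of loops and then to the path from $q_0$ to $q_1$. It gives $\im(q_1,t')=\bA$ for some $t'<T$. So the stalk cohomology of $F$ at $(q_1,t')$ has dimension $\ge a_l$.

Along $\{q_1\}\times(0,T)$ this dimension is initially zero. It changes only where the line crosses the front, and then by one, by (F4) and the choice of $q_1$. Each crossing is a collision-free orbit segment from $q_0$ to $q_1$.
\end{proof}

\begin{theorem}\label{t:ent}
Let $d\ge2$, let $V$ and the $W_j$ be smooth, and let $E>\sup V$. If $\sum_j\alpha_j>2$, then the regularized flow has positive topological entropy on the compact set of bounded orbits in $\Sigma$.
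\end{theorem}

\begin{proof}
$\bullet$ The number of orbit segments of length $<T$ between almost all $q_0,q_1\in B$ has a uniform exponential lower bound in $T$. Indeed, since $1\le\alpha_j<2$, the hypothesis says that $k\ge3$, or that $k=2$ and, say, $m_1\ge3$. In the first case the words without equal neighbouring letters give $a_l\ge2^l$. In the second the products of $x_1x_2$ and $x_1^2x_2$ give $a_l\ge2^{\lfloor l/3\rfloor}$. For $d\ge3$ the bound follows from Thm.\ \ref{t:count}.

For $d=2$ we have $\chi(\tilde X)<0$ by (\ref{euler}), so $\pi_1(\tilde X)$ grows exponentially. The bound follows because each homotopy class of paths between fixed lifts of $q_0$ and $q_1$ contains a shortest geodesic.

\step Fix a generic $q_0$ and integrate over $q_1\in B$. By the area formula the integral of the number of segments is at most a constant times
\[\int_0^T\mathrm{vol}_{d-1}\big(\Phi^t(\pi^{-1}(q_0))\cap\pi^{-1}(B)\big)\,dt .\]
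So these volumes have a positive upper exponential growth rate.

Multiply the Reeb field by a smooth function $\chi(\|q\|)\ge0$ that equals $1$ on $B_R$ and $0$ outside $B_{R+1}$. This gives a smooth flow on a closed manifold, the double of $\pi^{-1}(B_{R+2})$. Segments from $B$ to $B$ stay in $B_R$ and are unchanged. By Yomdin's theorem \cite{Yo}, the entropy of a $C^\infty$ flow on a closed manifold is at least the upper growth rate of the volume of any compact smooth submanifold. So the new flow has positive entropy.

By (\ref{virial}) and Poincar\'e recurrence, its invariant measures are carried by its rest points and by the bounded orbits of $\Phi^t$. The variational principle now gives the assertion.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The threshold is sharp. If $\sum_j\alpha_j\le2$, then either $k\le1$, where non-trapping energies occur, or there are exactly two Coulomb singularities. For these Thm.\ \ref{t:class} guarantees a periodic orbit, and the two-centre problem in $\bR^3$ has only one bounded orbit at large energies \cite{Kn2}. The same then holds for every $d$, since each orbit lies in an affine subspace of dimension $\le3$ through the two centres.
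\item For odd $d$ an even singularity has $\deg(E)=0$, so it cannot serve as a building block for the symbolic dynamics of \cite{Kn1}. Nevertheless any two such singularities produce positive entropy.
\item The planar theorem of \cite{BK} also treats non-regularizable exponents, and yields infinitely many periodic orbits and an invariant set free of collisions. These parts of the conjecture in \cite{BK} are not proved here.
\end{enumerate}
\end{remarks}

\end{document}
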